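\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\hilb}{S^{[10]}}

\title[Flops of the rank three Beauville--Mukai system]{Flops of the Beauville--Mukai system of rank three and genus two: a short proof}
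\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Sawon showed that the Hilbert scheme of ten points on a general K3 surface of genus two has eleven birational models, and they described the ten flops that lead from it to the rank three Beauville--Mukai system. We give a short proof of their theorem. The walls are read off from the Jordan--H\"older factors of degree one, and the exceptional loci are identified by counting dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a Hilbert scheme of points on a K3 surface is birational to a Lagrangian fibration, one would like to factor the birational map into explicit flops. Let $(S,H)$ be a polarized K3 surface with $\Pic(S)=\Z[H]$ and $H^2=2$, so that $|H|$ defines a double cover $\pi:S\to\PP^2$. The moduli space $M(0,m,-1)$ of stable sheaves, fibred over $|mH|$ by the support map, is the Beauville--Mukai system of rank $m$ \cite{Muk84,Bea91}. Let $\Phi$ be the spherical twist in $\cO_S(-mH)$ followed by tensoring with $\cO_S(mH)$. It induces a birational map
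\[S^{[m^2+1]}\dashrightarrow M(0,m,-1).\]
For $m=1$ this map is a single flop \cite[Example 0.6]{Muk84}. For $m=2$ Hellmann \cite{Hel22} factored it into four flops. Qin and Sawon settled the case $m=3$.

\begin{thm}[{\cite[Theorems 1.2 and 4.8]{QS22a}}]
The Hilbert scheme $\hilb$ has eleven smooth $K$-trivial birational models. They form a chain of ten flops joining $\hilb$ to $M:=M(0,3,-1)$. The exceptional loci are the strict transforms of explicit Brill--Noether loci, and their components are generically projective bundles.
\end{thm}

The full statement is Theorem~\ref{main}. The only earlier proof we know is the one in \cite{QS22a}. It rests on Bayer and Macr\`i's classification of walls, their computation of movable cones and their stratification of flopping loci \cite{BM14b}. It also needs solutions of Pell equations, the walls of seven auxiliary moduli spaces, the exclusion of totally semistable walls in \cite{QS22b}, and a study of sheaves on non-integral curves.

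The proof below uses none of these. After a twist, the objects parametrized by $\hilb$ and by $M$ all have $c_1=3H$, and we study both spaces on one ray of stability conditions. On this ray every strictly semistable object with $c_1=3H$ has a Jordan--H\"older factor with Mukai vector $(r,1,s)$, where $rs\le2$. For $r\neq0$ only three such vectors can occur. The same three vectors produce the walls (Lemma~\ref{walls}) and control the stability of the other factors (Lemma~\ref{factors}). A dimension count shows that the deeper strata contribute no components to the exceptional loci, so each component is recognized from its general point. The movable cone comes out at the end. The general results on moduli spaces that we assume are collected in Theorem~\ref{input}.

Several ideas are taken from earlier work. Approaching a middle wall from both ends is Hellmann's strategy. The ray, and the use of integrality on it to avoid Pell equations, appear in \cite[Section 4]{QS22b}. Our treatment of objects with two factors follows Arcara and Bertram \cite{AB13}. The Grassmannian bundles at the middle wall are those of Markman \cite{Mar01} and Yoshioka \cite{Yos99}, in the form given by Bayer \cite{Bay18}.

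Section~2 sets up the stability conditions. Section~3 defines the Brill--Noether loci and writes their general points as extensions. Section~4 proves the theorem. The appendix, which is not needed for the proof, explains why one of the blow-ups in the theorem must have a non-reduced centre.

\subsection*{Notation and convention}
We work over $\C$ and write $\cO=\cO_S$. As in \cite{QS22a}, members of $|H|$, $|2H|$ and $|3H|\cong\PP^{10}$ are called lines, conics and cubics. Every line is integral. A smooth cubic $C$ has genus $10$ and $\omega_C=\cO_C(3)$. The length of a finite subscheme $\xi$ is $|\xi|$, and $H^k(E)$ is the hypercohomology of a complex $E$.

The \emph{class} of $E\in\mathrm{D}^b(S)$ is its Mukai vector $(r,d,s)$, where $r$ is the rank, $c_1(E)=dH$ and $\chi(E)=r+s$. We call $d$ the \emph{degree}. The Mukai pairing $2dd'-rs'-r's$ equals $-\chi(E,E')$. The sheaf $\cI_\xi(m)$ has class $(1,m,m^2+1-|\xi|)$. The functor $\DD=R\mathcal{H}om(-,\cO)[1]$ and the spherical twist $T$ in $\cO$ act by
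\[\DD(r,d,s)=(-r,d,-s),\qquad T(r,d,s)=(-s,d,-r).\]
We identify $\xi\in\hilb$ with $\cI_\xi(3)$. Then $\Phi$ becomes $T$, and the classes for $\hilb$ and $M$ are
\[\bv=(1,3,0),\qquad\bv'=T(\bv)=(0,3,-1).\]
The spaces of Gieseker semistable and stable sheaves are $M(\bw)$ and $M^{st}(\bw)$. The same twist identifies $M(0,d,s-6d)$ with $M(0,d,s)$.

Birational models are smooth, projective and $K$-trivial. Projective bundles are \'etale locally trivial. A variety is \emph{generically} a $\PP^c$-bundle over $B$ if it is birational to such a bundle over a dense open subset of $B$.

\section{Preliminaries}

\subsection{A ray of stability conditions}
Let $\cA$ be the tilt of $\mathrm{Coh}(S)$ at slope zero. It is generated under extensions by the torsion sheaves, the $\mu$-stable sheaves of positive slope, and the shifts $F[1]$ of $\mu$-stable sheaves of slope $\le0$. For $t>1$, let $\sigma_t$ be Bridgeland's stability condition with $\beta=0$ and $\omega=\sqrt t\,H$ \cite{Bri08}. It has heart $\cA$ and central charge $rt-s+2d\sqrt{-t}$. Thus $d\ge0$ on $\cA$, nonzero objects of degree zero have $rt-s<0$, and the slope is $\nu_t=(s-rt)/d$.

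Stability is open in $t$ and in families \cite{Bri08,Tod08}. A stable object is simple, so its class has square $\ge-2$. A nonzero map between a stable object and a semistable object of the same slope exhibits the former as a Jordan--H\"older factor of the latter.

For a class $\bw$ of positive degree, put
\[\lambda_t(r,d,s)=\lambda^{\bw}_t(r,d,s)=rt-s+\nu_t(\bw)\,d.\]
An object $E\in\cA$ of class $\bw$ is $\sigma_t$-stable if and only if $\lambda_t(F)>0$ for all subobjects $0\ne F\subsetneq E$. Note that $\lambda_t$ is affine in $t$. We use three elementary facts.
\begin{itemize}
\item[(S1)] The $t$ for which $E$ is stable form an open interval. At an endpoint $t>1$, the object $E$ is strictly semistable.
\item[(S2)] If $E$ is semistable, its Jordan--H\"older factors have positive degree. So in degree one there are no strictly semistable objects, and stability does not depend on $t$.
\item[(S3)] Let $\tau\ge1$ be rational, and suppose that $\lambda_\tau\ge0$ on all subobjects of $E$. Then for $t>1$ close to $\tau$, only subobjects with $\lambda_\tau=0$ can destabilize $E$.
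\end{itemize}
To see (S3), note that the positive values of $\lambda_\tau$ are bounded away from zero. For any fixed $\tau'>1$, the Harder--Narasimhan filtration bounds $\lambda_{\tau'}$ from below on the subobjects of $E$. Now interpolate between $\tau$ and $\tau'$.

Given a family $\cE$ of objects of class $\bw$ over a smooth variety $X$, and any $\tau\in\R$, define the divisor class
\[\ell_\tau=c_1\big(Rp_{X*}(\cE\otimes u_\tau)\big),\qquad\text{where }u_\tau\in K_{\mathrm{num}}(S)_\R\text{ and }\chi(u_\tau\otimes-)=\lambda_\tau.\]
It is affine in $\tau$, and it does not change if $\cE$ is twisted by a line bundle from $X$. Suppose that $\gamma\cong\PP^1$ parametrizes a pencil of extensions $A\to E\to B$. The family on $\gamma$ is an extension of $B\boxtimes\cO_\gamma$ by $A\boxtimes\cO_\gamma(1)$, so
\begin{equation}\label{pencil}
\ell_\tau\cdot\gamma=\lambda_\tau(A).
\end{equation}

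\begin{thm}\label{input}
Let $t>1$, and let $\bw$ have positive degree.
\begin{enumerate}
\item The $\sigma_t$-stable objects of $\cA$ of class $\bw$, if there are any, form a smooth irreducible variety $M_t(\bw)$ of dimension $\bw^2+2$. There are none if $\bw$ is isotropic and not primitive.
\item If $\bw$ is primitive and no object of class $\bw$ is strictly semistable, then $M_t(\bw)$ is projective. If also $\bw^2>0$, it is a hyperk\"ahler manifold on which $\ell_t$ is ample.
\item If $\bw$ has rank $\ge0$, then $M_t(\bw)=M^{st}(\bw)$ for $t\gg0$.
\item The functor $\DD$ identifies $M_t(\bw)$ with $M_t(\DD\bw)$.
\item The object $\cO[1]$ has no proper nonzero subobject in $\cA$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[Theorem 1.3 and Section 7]{BM14a}, which builds on \cite{MYY}. When $\sigma_t$ lies on a wall, $M_t(\bw)$ is open in the moduli space of an adjacent chamber. Part (3) is \cite[Proposition 14.2]{Bri08} together with \cite[Section 6.2]{Tod08}, part (4) is \cite[Proposition 2.11]{BM14b}, and part (5) follows from \cite[Theorem 0.2]{Huy08}. We use $\ell_t$ only for $\bv$ and $\bv'$, where universal families exist because $\chi=\pm1$.

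\subsection{Objects of degree one and two}
A stable object of class $(r,1,s)$ satisfies $rs\le2$. Hence
\begin{equation}\label{three}
\begin{aligned}
s\ge r\ge1\ &\Longrightarrow\ (r,s)=(1,1)\text{ or }(1,2),\\
s<r\le-1\ &\Longrightarrow\ (r,s)=(-1,-2).
\end{aligned}
\end{equation}
By (S2) and Theorem~\ref{input}(3,4), the stable objects of these three classes are the sheaves $\cI_p(1)$ with $p\in S$, the line bundle $\cO(1)$, and $\cO(-1)[1]$.

\begin{lem}\label{factors}
Let $t>1$. The following sheaves are $\sigma_t$-stable:
\begin{enumerate}
\item all Gieseker stable sheaves of degree one;
\item $\cI_\zeta(2)$ with $|\zeta|\le4$, provided that $t>|\zeta|-1$ or $\zeta$ lies on no line;
\item all $G\in M^{st}(0,2,-2)$, and all $G\in M(0,2,-1)$ with $H^1(G(1))=0$.
\end{enumerate}
\end{lem}
\begin{proof}
All these sheaves are stable for $t\gg0$, so (1) follows from (S2). Suppose that a sheaf $F$ in (2) or (3) first fails to be stable at $t'\ge t$. Take a Jordan--H\"older sequence $0\to A_1\to F\to A_2\to0$ at $t'$, where $A_j$ has class $(r_j,1,s_j)$. Then $s_1-s_2=t'(r_1-r_2)$, and stability above $t'$ gives $r_1>r_2$. So the integers $\delta_j=s_j-r_j$ satisfy $\delta_1>\delta_2$.

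In (2) we have $r_1\ge1$ and $\delta_1+\delta_2=4-|\zeta|\ge0$. Hence $\delta_1\ge1$, and $A_1=\cO(1)$ by \eqref{three}. Then $\zeta$ lies on a line and $t'=|\zeta|-1$, contrary to the hypothesis.

In (3) we have $r_2\le-1$ and $\delta_1+\delta_2=\chi(G)<0$. Hence $\delta_2<0$, and $A_2=\cO(-1)[1]$ by \eqref{three}. Then $\delta_2=-1$, which forces $\chi(G)=-1$. But $H^1(G(1))^*=\Hom(G,A_2)\ne0$, contrary to the hypothesis.
\end{proof}

The condition $H^1(G(1))=0$ in (3) holds for a general line bundle on a smooth conic, because $\chi(G(1))=3\ge0$.

\subsection{Recognizing a flop}
Recall that a birational map between smooth projective $K$-trivial varieties is an isomorphism in codimension one. The next lemma is a variant of \cite[Theorem 1.4(b)]{BM14a}.

\begin{lem}\label{flop}
Let $X_+$ and $X_-$ be projective hyperk\"ahler manifolds with a common open subset $X_+\setminus N$, where $N\ne\emptyset$ has codimension at least two. Let $\tau\in\mathbb{Q}$, and let $\ell_t$ be a rational affine family of divisor classes that is ample on $X_\pm$ for small $\pm(t-\tau)>0$. Suppose that curves with $\ell_\tau\cdot\gamma=0$ cover a dense subset of $N$.

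Then $\ell_\tau$ defines small contractions $X_+\to\overline X\leftarrow X_-$. The first has exceptional locus $N$, and $g:X_+\dashrightarrow X_-$ is its flop. The graph of $g$ is the blow-up of a subscheme with support $N$, namely the base scheme of the linear system on $X_+$ given by a very ample divisor on $X_-$.
\end{lem}
\begin{proof}
The class $\ell_\tau=\frac12(\ell_{\tau+\epsilon}+\ell_{\tau-\epsilon})$ is nef and big on both sides, so it is semiample by the base point free theorem. Its two section rings agree, so the two contractions have the same target.

Let $\mathfrak B\subset X_+$ be the base scheme of a multiple of $\ell_{\tau-\epsilon}$ that is very ample on $X_-$. Then $\mathfrak B$ is supported in $N$, and its blow-up is the graph of $g$. A contracted curve in $X_+$ has $\ell_{\tau-\epsilon}\cdot\gamma<0$, so it lies in $\mathfrak B$. The exceptional locus is closed and contains a dense subset of $N$, so it equals both $N$ and the support of $\mathfrak B$. In the same way, contracted curves in $X_-$ avoid the common open subset. Finally, $\ell_{\tau-\epsilon}$ is relatively anti-ample on $X_+$ and ample on $X_-$, so $g$ is the flop.
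\end{proof}

\section{Brill--Noether loci in $\hilb$ and $M$}

\subsection{Brill--Noether loci in $\hilb$}
Define
\begin{align*}
W_n&=\{\eta\sqcup\zeta\in\hilb\mid|\zeta|\le n,\ \eta\text{ lies on a line}\}&&(0\le n\le4),\\
\cW_n&=\{\eta\sqcup\zeta\in\hilb\mid|\zeta|\le n,\ \eta\text{ lies on a conic}\}&&(n=0,1).
\end{align*}
The sets $W_0$ and $\cW_0$ are closed. In \cite{QS22a} the length of $\zeta$ is exactly $n$. We allow smaller lengths so that the inclusions $W_0\subset\dots\subset W_4$ and $\cW_0\subset\cW_1$ hold without taking closures.

\begin{lem}\label{Wext}
Let $D\in|eH|$ be integral, and let $\zeta$ be a finite subscheme disjoint from $D$. The non-split extensions
\[0\to\cI_\zeta(3-e)\to E\to G\to0,\]
with $G$ torsion free of rank one on $D$, are exactly the sheaves $E=\cI_{\eta\sqcup\zeta}(3)$ with $\eta\subset D$ finite. Here $G=\cI_{\eta/D}(3)$.
\end{lem}
\begin{proof}
Restricting $\cI_{\eta\sqcup\zeta}(3)$ to $D$ gives such an extension. Conversely, suppose that an extension $E$ has a nonzero torsion subsheaf $E_0$. It embeds in $G$, and $G/E_0$ has finite length. Since $\cI_\zeta$ is locally free along $D$, we have $\Ext^1(G/E_0,\cI_\zeta(3-e))=0$. So $G/E_0$ is a summand of the torsion free sheaf $E/E_0$. Hence $E_0=G$, and the extension splits.

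A non-split extension is therefore of the form $\cI_\xi(3)$, and the first map is multiplication by the equation of $D$. Thus $\xi$ agrees with $\zeta$ away from $D$, and the rest of $\xi$ lies in $D$.
\end{proof}

\subsection{Brill--Noether loci in $M$}
Let $C$ be a smooth cubic, and let $\eta,\zeta\subset C$ be effective divisors of lengths $j$ and $k$. The triples $(C,\eta,\zeta)$ form an irreducible variety of dimension $10+j+k$. For $6m-j+k=8$, let $Z(m;j,k)\subset M$ be the closure of the set of line bundles $\cO_C(mH-\eta+\zeta)$. The loci of \cite{QS22a} are
\[Z_2=Z(1;0,2),\quad Z_4=Z(2;4,0),\quad Z_{1,3}=Z(1;1,3),\quad Z_8=Z(0;0,8).\]

\begin{lem}\label{Zext}
\begin{enumerate}
\item We have $Z_2\subset Z_4\subset Z_8$ and $Z_2\subset Z_{1,3}\subset Z_8$.
\item $Z_8$ is generically a $\PP^2$-bundle over $S^{[8]}$, and so has dimension $18$.
\item If $\eta$ and $\zeta$ are disjoint, there is a distinguished triangle
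\[\cI_\eta(m)\to\cO_C(mH-\eta+\zeta)\to\DD\big(\cI_\zeta(3-m)\big).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) A divisor $\zeta$ of length two lies on a line, which cuts out some $\zeta+\eta$ on $C$. Then $H+\zeta\sim2H-\eta$, and also $H+\zeta=H-p+(\zeta+p)$ for any $p\in C$. This gives the two inclusions of $Z_2$. The line bundles defining $Z_4$ and $Z_{1,3}$ have sections, because $H^0(\cI_\eta(m))\ne0$. So they lie in $Z_8$.

(2) A general pair $(C,\zeta)$ with $|\zeta|=8$ has $h^0(\cO_C(\zeta))=1$, and such pairs map injectively to $Z_8$. By Riemann--Roch this condition is equivalent to $h^0(\cI_\zeta(3))=3$. So these pairs form an open subset of the $\PP^2$-bundle with fibres $|\cI_\zeta(3)|$ over an open subset of $S^{[8]}$.

(3) Apply $\DD$ to $0\to\cO(-m)\to\cI_\zeta(3-m)\to\cO_C((3-m)H-\zeta)\to0$. This exhibits $\DD(\cI_\zeta(3-m))$ as the cone of a map $\cO(m)\to\cO_C(mH+\zeta)$, which is surjective away from $\zeta$. The subsheaves $\cI_\eta(m)$ of its source and $\cO_C(mH-\eta+\zeta)$ of its target have the same quotient $\cO_\eta$. So the induced map between them has the same cone.
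\end{proof}

\section{Wall-crossing for $\hilb$ and $M$}

In each row of the following table, $\ba+\bb$ is $\bv$ or $\bv'$, and $c=(\ba,\bb)-1$. The function $\lambda_t(\ba)$ is a positive multiple of $t-t_i$. The missing index $i=6$ is reserved for the end of the ray, $t_6=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|}\hline
i&\ba+\bb&t_i&\ba&\bb&c&\text{locus}\\\hline
0,\dots,4&\bv&15-3i&(1,2,5-i)&(0,1,i-5)&8-i&W_i\\
4&\bv&3&(1,1,2)&(0,2,-2)&5&\cW_0\\
5&\bv&3/2&(1,1,1)&(0,2,-1)&4&\cW_1\\\hline
7&\bv'&4/3&(1,1,1)&(-1,2,-2)&6&Z_{1,3}\\
8&\bv'&5/3&(1,2,1)&(-1,1,-2)&6&Z_4\\
9&\bv'&7/3&(1,1,2)&(-1,2,-3)&8&Z_2\\\hline
\end{array}
\]

\begin{lem}\label{walls}
Let $t>1$, and let $E$ be strictly $\sigma_t$-semistable of class $\bv$ or $\bv'$. If $E$ has two Jordan--H\"older factors, then $t$ and their classes form a row of the table. Otherwise $E$ has class $\bv$ and three factors, of classes $\bp,\bq,\bq$, where
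\[(t,\bp,\bq)=\big(3,(1,1,2),(0,1,-1)\big)\quad\text{or}\quad\big(\tfrac32,(-1,1,-2),(1,1,1)\big).\]
\end{lem}
\begin{proof}
The degrees of the factors are $1,2$ or $1,1,1$. A factor of class $(r,1,s)$ has $\lambda_t=0$, which means
\[s=t(r-\tfrac13)\ \text{ for }\bv,\qquad s=tr-\tfrac13\ \text{ for }\bv'.\]
The case $r=0$ occurs only for $\bv$, and then $t=-3s$. Since $t>1$, we have $s\ge r$ if $r\ge1$, and $s<r$ if $r\le-1$. So by \eqref{three} the classes with $r\ne0$ are $(1,1,1)$, $(1,1,2)$ and $(-1,1,-2)$. They give $t=\frac32,3,\frac32$ for $\bv$, and $t=\frac43,\frac73,\frac53$ for $\bv'$.

Three factors cannot all have the same class, because $\bv$ and $\bv'$ are primitive. Two classes of degree one share a value of $t$ only in the two stated cases, and the rank determines their multiplicities.

Now suppose that there are two factors. If $r=0$, the other factor has class $(1,2,-s)$, of square $8+2s\ge-2$, so $-5\le s\le-1$. The class $\bv-(-1,1,-2)=2(1,1,1)$ is excluded by Theorem~\ref{input}(1). The cases that remain are the rows of the table.
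\end{proof}

By (S1), the moduli spaces change only at the values $t_i$. As $t$ decreases from $\infty$ to $1$, denote the successive spaces $M_t(\bv)$ by $X_0=\hilb,X_1,\dots,X_6$, and the successive spaces $M_t(\bv')$ by $X_{10}=M,X_9,X_8,X_7$. Let $X_6'$ be the moduli space of $\Phi_*(\sigma_t)$-stable objects of class $\bv'$ for $1<t<\frac32$, so that $\Phi:X_6\to X_6'$ is an isomorphism. Each map $g_i$ below is the identity on the objects common to its source and target.

\begin{thm}\label{main}
There are exactly eleven birational models of $\hilb$, or of $M$, namely $X_0,\dots,X_{10}$. They are joined by flops
\[X_0\overset{g_0}{\dashrightarrow}X_1\overset{g_1}{\dashrightarrow}\cdots\overset{g_5}{\dashrightarrow}X_6\xrightarrow[\sim]{\ \Phi\ }X_6'\overset{g_6}{\dashleftarrow}X_7\overset{g_7}{\dashleftarrow}X_8\overset{g_8}{\dashleftarrow}X_9\overset{g_9}{\dashleftarrow}X_{10}.\]
The exceptional loci of $g_0,\dots,g_9$ in their sources are the strict transforms of
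\[W_0,\ W_1,\ W_2,\ W_3,\ W_4\cup\cW_0,\ \cW_1,\ Z_8,\ Z_{1,3},\ Z_4,\ Z_2,\]
and each $g_i$ becomes a morphism on the blow-up of its exceptional locus. We have $W_0\subset\dots\subset W_4$, $\cW_0\subset\cW_1$, $Z_2\subset Z_4\subset Z_8$ and $Z_2\subset Z_{1,3}\subset Z_8$. Moreover:
\begin{itemize}
\item $W_0$ is a $\PP^8$-bundle over $M(0,1,-11)$, and $Z_2$ is a $\PP^8$-bundle over $S^{[2]}$.
\item The sets $W_i\setminus\overline{W_{i-1}}$ for $i=1,2,3$, and $W_4\setminus(\cW_0\cup\overline{W_3})$ for $i=4$, are $\PP^{8-i}$-bundles over open subsets of $S^{[i]}\times M(0,1,i-11)$.
\item Generically, $\cW_0\setminus\overline{W_4}$ is a $\PP^5$-bundle over $M^{st}(0,2,-14)$, and $\cW_1\setminus(\cW_0\cup\overline{W_4})$ is a $\PP^4$-bundle over $S\times M(0,2,-13)$.
\item Generically, $Z_4$ and $Z_{1,3}$ are $\PP^6$-bundles over $S^{[4]}$ and $S\times S^{[3]}$ respectively, and $Z_8$ is a $\PP^2$-bundle over $S^{[8]}$.
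\end{itemize}
\end{thm}

In \cite{QS22a} the centres of the blow-ups are specified only as sets. We take them reduced for $i\ne4,5,6$, where they are smooth. For $i=4,5,6$ we give them the scheme structure of Lemma~\ref{flop}. Some such convention is necessary, because the statement for $g_4$ is false with the reduced structure (Proposition~\ref{nonreduced}).

\subsection{The walls $t_i>1$}
For $i\neq6$, write $g_i:X_+\dashrightarrow X_-$, where $X_+$ and $X_-$ are the moduli spaces just above and just below $t_i$. Let $N_i\subset X_+$ be the closed set of strictly $\sigma_{t_i}$-semistable objects. Its complement is open in both spaces.

\begin{prop}\label{cross}
Let $i\ne6$.
\begin{enumerate}
\item For each row with index $i$, the non-split extensions $0\to A\to E\to B\to0$ with $(A,B)\in M_{t_i}(\ba)\times M_{t_i}(\bb)$ form a locally closed subvariety $P\subset N_i$ of dimension $20-c$. It is a $\PP^c$-bundle over this product.
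\item The union of these subvarieties is dense in $N_i$. If $i\ne4,5$, then $N_i=P$.
\item The map $g_i$ is a flop with exceptional locus $N_i$. If $i\ne4,5$, it becomes a morphism on the blow-up of $P$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The product is nonempty by Lemma~\ref{factors} and Theorem~\ref{input}(4). There are no nonzero maps between $A$ and $B$, so $\dim\Ext^1(B,A)=(\ba,\bb)=c+1$. Let $P$ be the resulting $\PP^c$-bundle. Its dimension is $\ba^2+\bb^2+4+c=20-c$. In a non-split extension, $A$ is the only proper nonzero subobject with $\lambda_{t_i}=0$. So (S3) gives an injective morphism $P\to X_+$. It is unramified, because $\Hom(A,B)=0$ shows that $A$ has no first order deformations inside a fixed $E$.

Let $J$ be the closed set of pairs $(A,E)\in M_{t_i}(\ba)\times X_+$ with $\Hom(A,E)\ne0$, if $\ba$ has degree one. If instead $\bb$ has degree one, use the pairs $(B,E)$ with $\Hom(E,B)\ne0$. Then $J$ is projective by (S2). It is finite over $N_i$, because the first member of the pair is a Jordan--H\"older factor of $E$. The pairs with $E$ in the image of $P$ are those for which the map is unique up to scalar and has stable cokernel (respectively kernel). They form an open subset of $J$, and taking cokernels (respectively kernels) identifies it with $P$. Thus $P$ is proper over an open subset of $X_+$, and $P\to X_+$ is an embedding.

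(2) If $E\in N_i$ has two factors, then stability above $t_i$ forces the subobject to have class $\ba$, so $E$ lies in some $P$. It remains to treat the objects with three factors, which occur only for $i=4,5$.

For $t>t_i$ we have $\lambda_t(\bq)<0$ if $i=4$, and $\lambda_t(\bq)>0$ if $i=5$. Hence the factor $R$ of class $\bp$ comes first in every Jordan--H\"older filtration if $i=4$, and last if $i=5$. So $E$ is built from a non-split extension $F$ between $R$ and an object $Q_1$, followed by a non-split extension between $F$ and an object $Q_2$, with $Q_1,Q_2\in M_{t_i}(\bq)$. In both cases $F$ depends on $(\bq^2+2)+(\bp,\bq)-1=6$ parameters, and $Q_2$ on at most $4$. The space of extensions between $F$ and $Q_2$ has dimension
\[(\bp+\bq,\bq)+\dim\Hom(F,Q_2)+\dim\Hom(Q_2,F),\]
which is $5$ if $Q_2\not\cong Q_1$ and $6$ if $Q_2\cong Q_1$. So these objects form a set of dimension at most $\max(6+4+4,\,6+5)=14$.

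Each of them has a subobject $\cO(1)$ or $\cI_p(1)$, so it lies in the image of $J$ for the row $\cW_0$ or $\cW_1$. For all $(A,E)\in M_{t_i}(\ba)\times X_+$, stability above $t_i$ gives $\Ext^2(A,E)=\Hom(E,A)^*=0$. So $R\Hom(A,E)$ is locally computed by a map of vector bundles whose ranks differ by $(\ba,\bv)$, and $J$ is the locus where this map is not injective. Every component of $J$ therefore has dimension at least
\[(\ba^2+2)+20-\big((\ba,\bv)+1\big)=20-c\ge15.\]
Since $J\to N_i$ is finite, the objects with three factors are nowhere dense in $N_i$.

(3) By \eqref{pencil}, the class $\ell_{t_i}$ vanishes on lines in the fibres of $P$. So Lemma~\ref{flop} applies.

For the last claim, blow up $P$ and pull back the universal family. Perform the elementary modification along its quotient $B$ over the exceptional divisor, as in \cite{AB13}. At the point given by a normal vector $n\in\Ext^1(E,E)$, the new fibre is an extension $0\to B\to E'\to A\to0$. Its class is the image of $n$ under the natural map
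\[\rho:\Ext^1(E,E)\to\Ext^1(A,B).\]
The map $\rho$ vanishes on $T_EP$, because $A\subset E$ deforms along $P$. Its Serre dual $\Ext^1(B,A)\to\Ext^1(E,E)$ has as image the tangent space to the fibre $\PP^c$, so $\rho$ has rank $c$. As $P$ has codimension $c$, we get $\ker\rho=T_EP$. Thus $E'$ is non-split, and it lies in $X_-$ by (S3). The modified family defines the required morphism.
\end{proof}

\subsection{The wall $t=1$}

\begin{prop}\label{middle}
The map $g_6:X_7\dashrightarrow X_6'$ is a flop. Its exceptional locus is $N_6=\{E\in X_7\mid H^0(E)\ne0\}$, and this is the strict transform of $Z_8$.
\end{prop}
\begin{proof}
\emph{Stability near $t=1$.} All classes $(r,3,r-1)$ have the same form $\lambda_1$, namely $(r,d,s)\mapsto r-s-d/3$. It is nonpositive on objects of $\cA$ of degree zero. If it vanishes on such an object $F\ne0$, it also vanishes on a stable subobject $F_0\subset F$. The class of $F_0$ is then $(r,0,r)$ with $r<0$ and $-2r^2\ge-2$, so $r=-1$. Now $\chi(\cO[1],F_0)=2$ gives a nonzero map between these two stable objects, so $F_0\cong\cO[1]$.

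Let $\cS_r$ be the set of $E\in\cA$ of class $(r,3,r-1)$ such that $\lambda_1\ge0$ on all subobjects and $H^{-1}(E)=\Hom(\cO[1],E)=0$. These are exactly the objects of this class that are $\sigma_t$-stable for all $t>1$ close to $1$. Necessity is clear. Conversely, a nonzero subobject with $\lambda_1=0$ has degree divisible by $3$, and degree $0$ has just been excluded. A proper subobject of degree $3$ never destabilizes, so (S3) applies. In particular $\cS_1=X_6$ and $\cS_0=X_7$. By Serre duality, an object of $\cS_r$ has only $H^0$ and $H^1$, with $H^1(E)^*=\Hom(E,\cO[1])$ and $h^0-h^1=2r-1$.

Consider an exact sequence $0\to E\to K\to\cO[1]^{\oplus k}\to0$ in $\cA$. By Theorem~\ref{input}(5), subobjects of $\cO[1]^{\oplus k}$ are sums of copies of $\cO[1]$. So $\lambda_1(F)=\lambda_1(F\cap E)$ for all $F\subset K$. Together with the long exact cohomology sequence, this gives
\begin{equation}\label{hecke}
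K\in\cS_{r-k}\iff E\in\cS_r\text{ and }\C^k\to H^0(E)\text{ is injective}.
\end{equation}
In that case $h^0(K)=h^0(E)-k$.

\emph{The common open subset.} If $E\in X_6$ has $h^0(E)=1$, then $T(E)$ is the cone of $\cO\to E$, and it lies in $X_7\setminus N_6$ by \eqref{hecke}. Conversely, an object of $X_7\setminus N_6$ has a nonzero map to $\cO[1]$, unique up to scalar. The map is surjective, and its kernel is such an $E$. Thus $X_7\setminus N_6$ is also an open subset of $X_6'$. A direct computation gives
\[\lambda^{\bv'}_t\circ T=t\,\lambda^{\bv}_{1/t}.\]
So $\ell_t$ on $X_7$ corresponds to $t\,\ell_{1/t}$ on $X_6$. The former is ample for $1<t<\frac43$, and the latter for $\frac23<t<1$.

\emph{The locus $N_6$.} Let $E\in X_7$ have $h^0(E)=k\ge1$, and let $K$ be the cone of $H^0(E)\otimes\cO\to E$. Then $K\in\cS_{-k}$ and $h^0(K)=0$. We recover $E$ from $K$ and a $k$-dimensional subspace of $\Hom(K,\cO[1])\cong\C^{2k+1}$. The subsets of the stratum $\{h^0=k\}$ on which $K$ is $\sigma_t$-stable are open, grow as $t$ decreases to $1$, and cover the stratum. So one value of $t$ serves for all $K$. The stratum is therefore the image of an open subset of a $\mathrm{Gr}(k,2k+1)$-bundle over an open subset of $M_t(-k,3,-k-1)$. It is empty or irreducible, of dimension at most
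\[20-2k(k+1)+k(k+1)=20-k(k+1).\]
On the other hand, $N_6$ is locally the degeneracy locus of a map of vector bundles whose ranks differ by one, so its components have dimension at least $18$. Hence the stratum $k=1$ is dense in $N_6$.

By Proposition~\ref{cross}, the sheaves of $M$ that are not in $X_7$ form a set of dimension at most $14$. So $Z_8\cap X_7$ is an $18$-dimensional subset of $N_6$. It follows that $N_6$ is irreducible and is the strict transform of $Z_8$.

Finally, let $k=1$. By \eqref{hecke}, the kernel of every nonzero map $K\to\cO[1]$ lies in $N_6$. Pencils of such maps give curves covering the stratum, and by \eqref{pencil} they satisfy $\ell_t\cdot\gamma=\lambda_t(\cO)=t-1$. Now apply Lemma~\ref{flop}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Propositions~\ref{cross} and \ref{middle}, with Lemma~\ref{flop}, give the flops and the blow-ups. The inclusions and the structure of $Z_8$ were established in Section~3. It remains to count the models and to describe the other loci.

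\medskip
\noindent\emph{The number of models.} The flops identify the N\'eron--Severi groups of the $X_i$, which have rank two. The nef cones of consecutive models lie on opposite sides of a common edge, which defines the flopping contraction. For $X_1,\dots,X_9$ the two edges obtained in this way are distinct, since the classes $\ell_t$ between them are ample. The remaining edge for $X_0$ defines the Hilbert--Chow morphism, and the remaining edge for $X_{10}$ defines $M\to|3H|$. The curves contracted by these two morphisms cover a divisor and all of $M$ respectively, so a movable divisor is nonnegative on them. Hence the eleven nef cones fill the movable cone.

The ample cone of any birational model is open in the movable cone, so it meets the ample cone of some $X_i$. The two varieties are then $\mathrm{Proj}$ of the same section ring. An isomorphism $X_i\cong X_j$ induces an automorphism of the N\'eron--Severi lattice preserving the movable cone. Only one edge of that cone is big, so the automorphism fixes both edges and is the identity. Thus $i=j$.

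\medskip
\noindent\emph{The loci in $\hilb$.} Let $Y_0,\dots,Y_5$ denote $W_0,W_1,W_2,W_3,W_4\cup\cW_0,\cW_1$. Let $V_i\subset\hilb$ be the open set of $\xi$ with $\cI_\xi(3)\in X_i$. By (S1) we have $V_{i+1}=V_i\setminus N_i$, and the strict transform of $Y_i$ is the closure of $Y_i\cap V_i$ in $X_i$.

If a line $L$ meets $\xi$ in length $10-j$, where $j\le4$, then $\cI_\xi(3)$ maps onto $\cI_{\xi\cap L/L}(3)$. This sheaf is stable of class $(0,1,j-5)$, so $\cI_\xi(3)$ is not $\sigma_{t_j}$-stable. Thus
\begin{equation}\label{secant}
|\xi\cap L|=10-j\ \Longrightarrow\ \xi\notin V_{j+1}.
\end{equation}
Likewise, if $\xi=\eta\sqcup\zeta$ with $\eta$ on a conic and $|\zeta|=j\le1$, then $\cI_\zeta(1)\subset\cI_\xi(3)$, so $\xi\notin V_{j+5}$. Hence $Y_i\cap V_i\subset N_i$.

For the row of $W_n$ put $e=1$, and for the row of $\cW_n$ put $e=2$. Let $\Omega\subset S^{[n]}\times M^{st}(\bb)$ be the dense open set of pairs $(\zeta,G)$ such that $G$ has integral Fitting support disjoint from $\zeta$. For $W_4$ we also require that $\zeta$ lies on no line, and for $\cW_1$ that $H^1(G(1))=0$. By Lemma~\ref{factors}, the map $(\zeta,G)\mapsto(\cI_\zeta(3-e),G)$ identifies $\Omega$ with an open subset of the base of $P$. By Lemma~\ref{Wext}, we have $P|_\Omega\subset Y_i\cap V_i$. Proposition~\ref{cross}(2) now shows that $N_i$ is the strict transform of $Y_i$. By induction,
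\[V_{i+1}=\hilb\setminus\overline{Y_i}\qquad\text{for }i\le4.\]

Let $\xi=\eta\sqcup\zeta\in W_i\cap V_i$, with $\eta$ on the line $L$. By \eqref{secant} we have $|\xi\cap L|\le10-i$, so $|\zeta|=i$ and $\zeta\cap L=\emptyset$. For $i\le3$, Lemma~\ref{Wext} then gives $W_i\cap V_i=P|_\Omega$. This describes $W_i\setminus\overline{W_{i-1}}$, and also $W_0$, for which $\Omega$ is all of $M(0,1,-5)$. For $i=4$, if $\zeta$ lies on a line then $\xi\in\cW_0$. Otherwise $\xi\in P|_\Omega$, and $\xi\notin\cW_0$ because $\cO(1)$ is not a Jordan--H\"older factor. So $W_4\setminus(\cW_0\cup\overline{W_3})=P|_\Omega$.

The set $\cW_0\setminus\overline{W_4}$ lies in $N_4$ and misses the component belonging to $W_4$, so it lies in the closure of $P|_\Omega$ for the row $\cW_0$. It also contains $P|_\Omega$. Indeed, a line meets an integral conic in length $4$, whereas every member of $\overline{W_4}$ meets some line in length at least $6$. Finally, $\cW_1\setminus(\cW_0\cup\overline{W_4})=\cW_1\cap V_5$ lies between $P|_\Omega$ and its closure $N_5$. Twisting $G$ by $\cO(-3)$ gives the bases named in the theorem.

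\medskip
\noindent\emph{The loci in $M$.} Let $i\in\{7,8,9\}$, and let $Z(m;j,k)$ be the locus in that row. In a general triple $(C,\eta,\zeta)$ the two divisors are disjoint, and a divisor of length at least three lies on no line. By Lemma~\ref{factors} and Theorem~\ref{input}(4), the objects $\cI_\eta(m)$ and $\DD(\cI_\zeta(3-m))$ are then $\sigma_{t_i}$-stable, of classes $\ba$ and $\bb$. In particular, the base of $P$ shares a dense open subset with $S^{[j]}\times S^{[k]}$.

The triangle of Lemma~\ref{Zext}(3) does not split, because $E=\cO_C(mH-\eta+\zeta)$ is simple. So $E\in P=N_i$, and by (S1) it lies in every model between $M$ and the source of $g_i$. The support and the Jordan--H\"older factors of $E$ determine $(C,\eta,\zeta)$. These sheaves therefore form a set of dimension $10+j+k=20-c$, which is dense in $P$. Hence $P$ is the strict transform of $Z(m;j,k)$, and the two are birational.

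For $i=9$ we have $P\subset M$, so $Z_2=P$. Lemma~\ref{factors}(2) applies to every $\zeta\in S^{[2]}$, so the base of $P$ is $S^{[2]}$. \qed

\section{Appendix}

\begin{prop}\label{nonreduced}
The map $g_4$ does not become a morphism on the blow-up of $X_4$ along the reduced locus $N_4$.
\end{prop}
\begin{proof}
Take general points $p_1,\dots,p_6$ on one line and $p_7,\dots,p_{10}$ on another. Their union lies in $V_4$. Near this point $\pi$ identifies $X_4$ analytically with $(\PP^2)^{10}$. There $N_4=N'\cup N''$, where $N'$ is the locus on which $p_1,\dots,p_6$ are collinear, and $N''$ is the locus on which all ten points lie on a conic.

Let $f$ be the equation of the unique conic through $p_1,p_2,p_3,p_7,p_8$. The functions
\[x_k=f(p_{k+3})\ \ (k=1,2,3),\qquad z_k=f(p_{k+8})\ \ (k=1,2),\qquad y=\det(p_1,p_2,p_3)\]
have independent differentials, and $N'=\{x=y=0\}$ and $N''=\{x=z=0\}$. So the reduced ideal of $N_4$ is $(x_1,x_2,x_3,yz_1,yz_2)$. These generators embed its blow-up locally in $X_4\times\PP^4$.

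Over a general point of $N'$ or of $N''$, the line $\Lambda=\{[*:*:0:0:0]\}$ is a line in the projectivized normal space. The blow-up therefore contains $(N'\cup N'')\times\Lambda$. If $g_4$ became a morphism, the pullback of $\ell_t$ from $X_5$ would have the same degree on all these copies of $\Lambda$, since $N'\cup N''$ is connected.

The elementary modification in Proposition~\ref{cross}(3) is local on $P$, so it applies at general points of $N'$ and $N''$. It maps $\Lambda$ to a pencil of extensions with subobject $B$, so by \eqref{pencil} the degree is $\lambda_t(\bb)$. This equals $1-t/3$ over $N'$ and $2-2t/3$ over $N''$, a contradiction.
\end{proof}

\end{document}
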